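\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\wh{\widehat}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\cH{\mathcal H}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cN{\mathcal N}

\begin{document}

\title[The Zakharov system on $\R^+$: a short proof]{A short proof of wellposedness and smoothing for the Zakharov system on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Erdo\u gan and Tzirakis on local wellposedness and nonlinear smoothing for the Zakharov system on the half line. The proof covers their full range of indices, including the critical line, and rests on one trilinear estimate. The boundary traces of the Duhamel terms are recovered from the equation, so that they require nothing further than the product rule for Sobolev functions of one variable. The same estimates give uniqueness on the half line for all admissible data.
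\end{abstract}

\maketitle

\section{Introduction}

Zakharov's model for Langmuir waves couples a complex Schr\"odinger field $u$ to a real wave field $n$. On the half line $\R^+=(0,\infty)$ it reads
\begin{equation}\label{eq:zak}
\left\{
\begin{array}{l}
iu_t+u_{xx}=nu,\qquad n_{tt}-n_{xx}=(|u|^2)_{xx},\qquad x,t\in\R^+,\\
u(x,0)=g\in H^{s_0}(\R^+),\\
n(x,0)=n_0\in H^{s_1}(\R^+),\quad n_t(x,0)=n_1\in\hat H^{s_1-1}(\R^+),\\
u(0,t)=h\in H^{\frac{2s_0+1}4}(\R^+),\quad n(0,t)=f\in H^{s_1}(\R^+).
\end{array}\right.
\end{equation}
The data are always assumed to be compatible: $g(0)=h(0)$ if $s_0>\frac12$, and $n_0(0)=f(0)$ if $s_1>\frac12$. Following \cite{etz}, we call $(s_0,s_1)$ admissible when
$$
s_0\in(0,\tfrac52)\setminus\{\tfrac12,\tfrac32\},\quad s_1\in(-\tfrac12,\tfrac32)\setminus\{\tfrac12\},\quad 0<s_0-s_1\le1,\quad 2s_0>s_1+\tfrac12,
$$
and critical when in addition $s_0=s_1+1$. With the Bourgain spaces of Section~\ref{sec:defin}, put
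$$
\cX^{s,b}=X^{s,b}\cap C^0_tH^s_x\cap C^0_xH_t^{\frac{2s+1}4},\qquad
\cY^{s,b}=Y^{s,b}\cap C^0_tH^s_x\cap C^0_xH^s_t.
$$

\begin{definition}\label{def:lwp}
The problem \eqref{eq:zak} is locally wellposed if, for $T$ small in terms of the norms of the data, the integral equation \eqref{eq:duhamel} has a unique solution in $\cX^{s_0,b}\times\cY^{s_1,b}$, $b<\frac12$, which depends continuously on the data. For critical pairs the space is $\cX^{s_0,\frac12}\times\cY^{s_1,\frac12+}$ instead.
\end{definition}

\begin{rmk}
The integral equation is posed on the whole plane. Its uniqueness is understood in the sense provided by the contraction argument of \cite{etz}: $b$ is close to $\frac12$, and the solution is unique in the ball of any sufficiently large radius $M$ when $T\le T(M)$. On the region where \eqref{eq:zak} is posed, Theorem~\ref{thm:unique} removes the restriction on the size.
\end{rmk}

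We briefly recall earlier work. Bourgain's restricted norm method \cite{bourgain} was applied to the Zakharov system on $\R^d$ in \cite{bc,GTV}, and smoothing on the torus was proved in \cite{ett}. Colliander and Kenig \cite{ck} brought the method to boundary value problems. For the nonlinear Schr\"odinger equation on $\R^+$ see \cite{holmer,bsz,etn}. The following result is due to Erdo\u gan and Tzirakis \cite[Theorem 1.3]{etz}, and theirs is the only earlier proof we know of. In it, $W_0^t$ and $V_0^t$ denote the solutions of the two linear problems.

\begin{theorem}\label{thm:local}
Let $(s_0,s_1)$ be admissible. Then \eqref{eq:zak} is locally wellposed. If $s_0<s_1+1$, then
\begin{align*}
u-W_0^t(g,h)&\in C^0_tH_x^{s_0+a_0}([0,T]\times\R),\\
n-V_0^t(n_0,n_1,f)&\in C^0_tH_x^{s_1+a_1}([0,T]\times\R)
\end{align*}
whenever
\begin{align*}
a_0&<\min\big(\tfrac12,\,s_1+\tfrac12,\,s_1-s_0+1,\,\tfrac52-s_0\big),\\
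a_1&<\min\big(s_0-s_1,\,2s_0-s_1-\tfrac12,\,\tfrac32-s_1\big).
\end{align*}
If $s_0=s_1+1$, the statement about $n$ holds for $a_1<\min(1,\frac32-s_1)$.
\end{theorem}

The proof in \cite{etz} uses eight multilinear estimates (Propositions 3.9--3.13 and the three parts of Proposition 4.1 there). Four of them control correction terms in the boundary traces of the Duhamel integrals. Such corrections, or temporal Bourgain norms in their place, also appear in later work such as \cite{ct,hy,etp}. We keep the integral equation and the spaces of \cite{etz}, but use none of its estimates. There are three simplifications.

First, the traces need no multilinear estimate of their own. The part of a trace that the Bourgain norm fails to control is given, through the equation, by an average in $x$ of the nonlinearity itself. For fixed $x$, that nonlinearity is a product of two functions of $t$ whose Sobolev norms are already part of the solution norm. For the wave equation at positive regularity even this is unnecessary, because the two half waves cancel in the troublesome region.

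Second, both nonlinearities and both smoothing ranges follow from one trilinear inequality, whose proof has two cases.

Third, the parabolic Sobolev space of order $s+1$ embeds in $\cX^{s,\frac12}$. This handles both the Schr\"odinger boundary operator and the one critical interaction that the trilinear inequality misses.

Several ingredients are borrowed. Viewing both nonlinearities as one trilinear form is standard \cite{GTV,bhht}, as is the reduction to a kernel in the spatial frequencies; compare \cite{tao1,cos}. Parabolic Sobolev spaces and exponential weights in time are classical \cite{lm}. Trading a time derivative for the equation is also classical, and is used in \cite{etn} for the trace at $s=\frac52$, where the resulting term is estimated in a further Bourgain norm. Our splitting in the critical case is related to the normal form of \cite{gn} and the temporal frequency weights of \cite{chn}.

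A standard localization argument adds the following statement. Independence of the extensions was proved in \cite[Theorem 1.5]{etz} when $s_0\ge2$ and $s_1\ge1$, or when $h=0$.

\begin{theorem}\label{thm:unique}
Let $(s_0,s_1)$ be admissible and let $b$ be close to $\frac12$. If two elements of the space in Definition~\ref{def:lwp} solve \eqref{eq:zak} on $\R^+\times[0,T]$ with the same data, then they agree there. In particular this applies to any two solutions of \eqref{eq:duhamel}, whatever their size and whichever extensions of the data are used.
\end{theorem}

The paper is organized as follows. Section~\ref{sec:defin} sets up the integral equation and lists the three textbook facts that we quote. Section~\ref{sec:apriori} contains the linear and nonlinear estimates, and Section~\ref{sec:critical} treats the critical line. Both theorems are proved in Section~\ref{sec:local}.

\subsection{Notation}
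We write $\la\xi\ra=(1+\xi^2)^{1/2}$, $\chi=\chi_{(0,\infty)}$, $\kappa(s)=\frac{2s+1}4$, and $D_0v(t)=v(0,t)$. The Fourier transform is $\wh g(\xi)=\int e^{-ix\xi}g\,dx$, and $(\xi,\tau)$ is dual to $(x,t)$. We identify Fourier multipliers with their symbols. The symbol $C^0$ means bounded and continuous.

The space $H^s(\R^+)$ consists of restrictions of elements of $H^s(\R)$, with the quotient norm. The space $\hat H^{s-1}(\R^+)$ consists of the derivatives $\nu'$ of $\nu\in H^s(\R^+)$, with the norm of $\nu$. We fix a real $\eta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. For a function $\phi$ of time and $0<T\le1$ we put $\phi_T(t)=\phi(t/T)$.

\section{Notion of a solution}\label{sec:defin}

We quote three facts about functions of one variable. See \cite[Chapter 1, \S11]{lm} or \cite{ck} for i), \cite[Theorem 8.3.1]{hor} for ii), and \cite[Lemma 2.11]{tao} for iii).

\begin{lemma}\label{lem:sob}
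i) $\|\chi h\|_{H^s(\R)}\les\|h\|_{H^s(\R^+)}$ if $|s|<\frac12$, or if $\frac12<s<\frac32$ and $h(0)=0$.\\
ii) $\|gh\|_{H^\gamma}\les\|g\|_{H^\alpha}\|h\|_{H^\beta}$ if $\alpha+\beta>0$, $\gamma\le\min(\alpha,\beta)$, and $\gamma<\alpha+\beta-\frac12$.\\
iii) $\|\phi_Th\|_{H^\gamma}\les T^{\beta-\gamma}\|h\|_{H^\beta}$ if $\phi\in C_c^\infty$ and $-\frac12<\gamma\le\beta<\frac12$.
\end{lemma}

The spaces $X^{s,b}$ and $Y^{s,b}_\pm$ have the norm
$$
\big\|\la\xi\ra^s\la\tau-\omega(\xi)\ra^b\,\wh w\big\|_{L^2_{\xi,\tau}}\approx\|e^{-it\omega}w\|_{H^s_xH^b_t},
$$
with $\omega=-\xi^2$ and $\omega=\pm\xi$ respectively. They embed in $C^0_tH^s_x$ for $b>\frac12$. The second expression shows that bounds on $H^b$ for multiplication by a function of $t$, such as iii), carry over to them. The space $Y^{s,b}$ is the sum $Y_+^{s,b}+Y_-^{s,b}$. Splitting $\wh n$ by the sign of $\tau\xi$ realizes its norm up to a factor $2$, simultaneously for all $b\ge0$. Multiplication by a fixed $C_c^\infty$ function of $t$ is bounded on all our spaces. By Fourier inversion and dominated convergence,
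\begin{equation}\label{eq:L1}
\|w\|_{C^0_xH^\gamma_t}\les\|\la\tau\ra^\gamma\wh w\|_{L^2_\tau L^1_\xi},\qquad
\|w\|_{C^0_tH^s_x}\les\|\la\xi\ra^s\wh w\|_{L^2_\xi L^1_\tau}.
\end{equation}

The boundary operators are those of \cite{bsz,etn,etz}. Fix a Schwartz function $\varphi$ equal to $e^{-x}$ for $x\ge0$, and let
\begin{align}
W_0^t(0,h)&=\int_{-\infty}^0e^{it\tau+ix\sqrt{|\tau|}}\,\wh{\chi h}(\tau)\frac{d\tau}{2\pi}+\int_0^\infty e^{it\tau}\varphi(x\sqrt\tau)\,\wh{\chi h}(\tau)\frac{d\tau}{2\pi},\label{eq:W}\\
V_0^t(0,f)&=(\chi f)(t-x).\notag
\end{align}
In $x>0$ they solve the free equations, have boundary values $\chi h$ and $\chi f$, and vanish for $t\le0$. For $W_0^t$ the last property follows from the Paley--Wiener theorem, since the multiplier $e^{-x\sqrt\tau}$ is bounded and analytic in the lower half plane.

Write $n_1=\nu'$. Let $g_e,n_e,\nu_e$ be the extensions of $g,n_0,\nu$ given by bounded linear extension operators, and set
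$$
u_L=e^{it\partial_{xx}}g_e,\qquad n_L=\tfrac12\sum_\pm e^{\pm t\partial_x}(n_e\pm\nu_e).
$$
The linear solutions are
\begin{align*}
W_0^t(g,h)&=u_L+W_0^t(0,h-\eta D_0u_L),\\
V_0^t(n_0,n_1,f)&=n_L+V_0^t(0,f-\eta D_0n_L).
\end{align*}
For forcing terms $F,G$, always supported in a fixed bounded time interval, define
\begin{align*}
\cA F&=v_F-\eta W_0^t(0,D_0v_F),& v_F&=-i\eta\int_0^te^{i(t-t')\partial_{xx}}F\,dt',\\
\cB G&=v_G-\eta V_0^t(0,D_0v_G),& v_G&=\frac\eta2\sum_\pm\pm\int_0^te^{\pm(t-t')\partial_x}G_x\,dt'.
\end{align*}
On $\R^+\times[0,1]$ these solve $iu_t+u_{xx}=F$ and $n_{tt}-n_{xx}=G_{xx}$ with zero initial and boundary data. The integral equation of \cite{etz} is
\begin{equation}\label{eq:duhamel}
u=\eta W_0^t(g,h)+\cA(\eta_Tnu),\qquad n=\eta V_0^t(n_0,n_1,f)+\cB(\eta_T|u|^2).
\end{equation}
Its solutions satisfy \eqref{eq:zak} on $\R^+\times[0,T]$, and $n$ is real when $n_0,n_1,f$ are.

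We use the following form of the Duhamel integral. Define $R_\omega$ by
$$
\wh{R_\omega F}=\frac{\wh{e^{-t}F}}{1+i(\tau-\omega)}.
$$
Then $(\partial_t-i\omega)(e^tR_\omega F)=F$, and hence
\begin{equation}\label{eq:R}
\int_0^te^{i(t-t')\omega}F\,dt'=e^tR_\omega F-e^{it\omega}\big(R_\omega F|_{t=0}\big).
\end{equation}
This gives the integral its usual meaning for rough $F$ whenever $R_\omega F\in C^0_tH^s_x$. We write $R$ when $\omega=-\xi^2$ and $R_\pm$ when $\omega=\pm\xi$. By the support assumption,
\begin{equation}\label{eq:Rbound}
\|RF\|_{X^{s,c}}\les\|F\|_{X^{s,c-1}},\qquad\|R_\pm G_x\|_{Y_\pm^{r,c}}\les\|G\|_{Y_\pm^{r+1,c-1}}.
\end{equation}

Finally, a product such as $nu$ is the distributional limit of the products of space-time mollifications of its factors. Each product estimate below implies that this limit exists, so they all refer to the same distribution. It vanishes on any open set where one of the factors does.

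\section{A priori estimates}\label{sec:apriori}

\subsection{Estimates for linear terms}
Let $m=2$ when $\omega=-\xi^2$ and $m=1$ when $\omega=\pm\xi$. In both cases put
$$
\sigma=\la\tau-\omega\ra,\qquad\lambda=\la\tau\ra^{1/m},\qquad y=\frac{|\xi|}\lambda,\qquad P=\frac1{1+y^2}=\frac{\lambda^2}{\lambda^2+\xi^2}.
$$
The first lemma shows that a Bourgain norm controls time traces, except possibly where $y$ is small or large. The multiplier $P$ will be used to separate those regions.

\begin{lemma}\label{lem:trace}
If $c>\frac12$, $p,q\ge0$, and $\frac{1-m}2-q<s<\frac12+p$, then
\begin{equation}\label{eq:trace}
\big\|\lambda^{s+\frac{m-1}2}\min(y^p,y^{-q})\,\wh w\big\|_{L^2_\tau L^1_\xi}\les\|\la\xi\ra^s\sigma^c\wh w\|_{L^2}.
\end{equation}
Moreover, for every $\gamma\in\R$ and $\epsilon>0$,
\begin{equation}\label{eq:P}
\|PF\|_{C^0_xH^\gamma_t}\les\|F\|_{C^0_xH_t^{\gamma+\epsilon}}.
\end{equation}
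\end{lemma}

Note that $\lambda^{s+\frac{m-1}2}$ equals $\la\tau\ra^{\kappa(s)}$ for $m=2$ and $\la\tau\ra^s$ for $m=1$.

\begin{proof}
By the Cauchy--Schwarz inequality, \eqref{eq:trace} follows from a bound, uniform in $\tau$, for
$$
\int\min(y^p,y^{-q})^2\Big(\frac{\la\xi\ra}\lambda\Big)^{-2s}\frac{\lambda^{m-1}}{\sigma^{2c}}\,d\xi.
$$
Here $y\le\la\xi\ra/\lambda\le\la y\ra$. Where $\frac12\le y\le2$ we have $|\omega'(\xi)|\approx\lambda^{m-1}$, so this region contributes at most a constant times $\int\la\tau-\omega\ra^{-2c}d\omega$. Elsewhere $\sigma^{2c}\ge\sigma\ge|\lambda^m-|\xi|^m|\gtrsim\lambda^m\la y\ra^m$, and the contribution is at most a constant times
$$
\int_0^{1/2}y^{2p}(1+y^{-2s})\,dy+\int_2^\infty y^{-2q-2s-m}\,dy<\infty.
$$

For fixed $\tau$, the operator $P$ is convolution in $x$ with $\frac\lambda2e^{-\lambda|x|}$. We may take $\epsilon\le1$. Since $1\le\lambda\le\la\tau\ra$, this kernel is $\les\la\tau\ra^\epsilon|x|^{\epsilon-1}e^{-|x|/2}$. Minkowski's inequality and dominated convergence give \eqref{eq:P}.
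\end{proof}

Let $\cH^s$ be the parabolic Sobolev space with norm $\|\Lambda^s\wh w\|_{L^2}$, where $\Lambda=(\la\tau\ra+\xi^2)^{1/2}$.

\begin{lemma}\label{lem:linear}
For $s>0$ and $r,c\in\R$ we have $\cH^{s+1}\hookrightarrow\cX^{s,\frac12}$, and
\begin{align*}
\|\eta e^{it\partial_{xx}}g\|_{\cX^{s,\frac12}}&\les\|g\|_{H^s},&\|\eta W_0^t(0,h)\|_{\cX^{s,\frac12}}&\les\|\chi h\|_{H^{\kappa(s)}},\\
\|\eta e^{\pm t\partial_x}g\|_{\cY^{r,c}}&\les\|g\|_{H^r},&\|\eta V_0^t(0,f)\|_{\cY^{r,c}}&\les\|\chi f\|_{H^r}.
\end{align*}
\end{lemma}

\begin{proof}
The embedding follows from \eqref{eq:L1} and the Cauchy--Schwarz inequality, because
$$
\la\xi\ra^s\sigma^{\frac12}\les\Lambda^{s+1},\qquad\int\Lambda^{-2s-2}d\tau\les\la\xi\ra^{-2s},\qquad\int\Lambda^{-2s-2}d\xi\les\la\tau\ra^{-2\kappa(s)}.
$$

The transform of $\eta e^{it\omega}g$ is $\wh\eta(\tau-\omega)\wh g(\xi)$, which gives the Bourgain norms, and the $C^0_t$ norms are clear. The wave traces are translates or reflections of $g$, multiplied by $\eta$. For the Schr\"odinger trace (Kato smoothing), apply the case $s=p=q=0$ of \eqref{eq:trace} to $\lambda^s\wh\eta(\tau+\xi^2)\wh g(\xi)$ and use $\lambda\les\la\xi\ra\sigma^{1/2}$. The function $V_0^t(0,f)$ is itself a free wave.

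It remains to consider \eqref{eq:W}. The first integral is $e^{it\partial_{xx}}\psi$ with $\wh\psi(\xi)=2\xi\chi(\xi)\wh{\chi h}(-\xi^2)$, and $\|\psi\|_{H^s}\les\|\chi h\|_{H^{\kappa(s)}}$ by a change of variable. The second integral, multiplied by $\eta$, lies in $\cH^{s+1}$. Indeed, its part with $\tau>1$ has transform $\tau^{-1/2}\wh\varphi(\xi/\sqrt\tau)\wh{\chi h}(\tau)$, and so has squared $\cH^{s+1}$ norm $\les\int_1^\infty\tau^{s+\frac12}|\wh{\chi h}|^2d\tau$. For the remaining part, use the Minkowski and Cauchy--Schwarz inequalities with
$$
\|\eta(t)e^{it\tau}\varphi(x\sqrt\tau)\|_{\cH^{s+1}}\les\tau^{-1/4}\in L^2(0,1).\qedhere
$$
\end{proof}

\subsection{Estimates for the nonlinear terms}
We begin with the Duhamel operators. The point of the next proposition is the form of the last term in each bound.

\begin{proposition}\label{prop:duhamel}
Let $c>\frac12$, $\epsilon>0$, $s\in(0,\frac52)\setminus\{\frac12\}$, and $r\in(-\frac12,\frac32)\setminus\{0,\frac12\}$. Then
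\begin{align}
\|\cA F\|_{\cX^{s,\frac12}}&\les\|RF\|_{X^{s,c}+\cH^{s+1}}+\|F\|_{C^0_xH_t^{\kappa(s)-1+\epsilon}},\label{eq:A}\\
\|\cB G\|_{\cY^{r,c}}&\les\sum_\pm\|R_\pm G_x\|_{Y_\pm^{r,c}}+\|G\|_{C^0_xH_t^{r+\epsilon}}.\label{eq:B}
\end{align}
The last term can be omitted from \eqref{eq:A} if $s<\frac12$, and from \eqref{eq:B} if $r>0$.
\end{proposition}

\begin{proof}
It suffices to bound $v_F$ and $v_G$ in place of $\cA F$ and $\cB G$. The boundary corrections are then controlled by Lemma~\ref{lem:linear} and Lemma~\ref{lem:sob}~i). The latter applies because, at regularity above $\frac12$, the functions $v_F$ and $v_G$ are continuous and vanish at $t=0$. By \eqref{eq:R} and Lemma~\ref{lem:linear}, all that is left is the trace norm of $RF$ and that of $R_+G_x-R_-G_x$. Put $z=1+i\tau$, so that $|z|=\lambda^m$.

\emph{Schr\"odinger part.} Let $w=RF$, and split it into its $X^{s,c}$ and $\cH^{s+1}$ components. The second component and its image under $1-P$ lie in $C^0_xH^{\kappa(s)}_t$ by Lemma~\ref{lem:linear}. If $s<\frac12$, then \eqref{eq:trace} with $p=q=0$ handles the first component, and we are done. If $\frac12<s<\frac52$, then \eqref{eq:trace} with $p=2$, $q=0$ still gives the trace bound for $(1-P)w$. Now multiply the equation $(z+i\xi^2)w=e^{-t}F$ by $P/z$ and use $\xi^2P=\lambda^2(1-P)$. This gives
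$$
w=\Big(1-\frac{i\lambda^2}z\Big)(1-P)w+\frac1zP(e^{-t}F).
$$
The first factor is a bounded function of $\tau$ alone, and $1/z$ gains one time derivative. Thus \eqref{eq:A} follows from \eqref{eq:P}.

\emph{Wave part.} Let $w_\pm=R_\pm G_x$ and $w=\frac12(w_+-w_-)$. The equations $(z\mp i\xi)w_\pm=i\xi\,e^{-t}G$ imply
$$
2zw=i\xi(w_++w_-),\qquad(z^2+\xi^2)w=-\xi^2e^{-t}G.
$$
The first identity and the definition of $w$ give $|\wh w|\le\min(y,1)(|\wh w_+|+|\wh w_-|)$. Hence \eqref{eq:trace} with $p=1$, $q=0$ settles the case $0<r<\frac32$. If $r<0$, then \eqref{eq:trace} with $p=0$, $q=2$ bounds $Pw$ in $C^0_xH^r_t$. Dividing the second identity by $\lambda^2+\xi^2$, we get
$$
w=\Big(1-\frac{z^2}{\lambda^2}\Big)Pw-(1-P)(e^{-t}G),
$$
and \eqref{eq:B} again follows from \eqref{eq:P}.
\end{proof}

Next comes the trilinear estimate.

\begin{proposition}\label{prop:tri}
Suppose that
$$
\alpha:=\alpha_1+\alpha_2+\min(\alpha_0,0)>-\tfrac12,\qquad\alpha_0+\alpha_1>-1,\qquad\alpha_0+\alpha_2>-1.
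$$
Then, for $b<\frac12$ sufficiently close to $\frac12$,
$$
\Big|\iint nu\overline v\,dx\,dt\Big|\les\|n\|_{Y^{\alpha_0,b}}\|u\|_{X^{\alpha_1,b}}\|v\|_{X^{\alpha_2,b}}.
$$
\end{proposition}

\begin{proof}
We may replace $Y$ by $Y_\pm$ and assume $b>\frac14$. Let $(\xi_j,\tau_j)$, $j=0,1,2$, be the frequencies of $n,u,v$, so that $\xi_0=\xi_2-\xi_1$ and $\tau_0=\tau_2-\tau_1$. Put $\sigma_0=\la\tau_0\mp\xi_0\ra$, and $\sigma_j=\la\tau_j+\xi_j^2\ra$ for $j=1,2$. Let $\theta_0,\theta_1,\theta_2$ be $|\wh n|,|\wh u|,|\wh v|$ multiplied by the respective weights $\la\xi_j\ra^{\alpha_j}\sigma_j^b$. Since
$$
(\tau_2+\xi_2^2)-(\tau_1+\xi_1^2)-(\tau_0\mp\xi_0)=(\xi_2\pm\tfrac12)^2-(\xi_1\pm\tfrac12)^2=:\Omega,
$$
the largest $\sigma_j$ is $\gtrsim\la\Omega\ra$. The integral is therefore bounded by a constant times
\begin{equation}\label{eq:form}
\sum_{j<k}\int K\,\frac{\theta_0\theta_1\theta_2}{\sigma_j^b\sigma_k^b}\,d\tau_1d\tau_2d\xi_1d\xi_2,\qquad
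K=\frac{\la\Omega\ra^{-b}}{\la\xi_0\ra^{\alpha_0}\la\xi_1\ra^{\alpha_1}\la\xi_2\ra^{\alpha_2}}.
\end{equation}
Let $\Theta_j(\xi)=\|\theta_j(\xi,\cdot)\|_{L^2}$. As $\la\cdot\ra^{-b}\in L^4$, we have $\|\sigma_j^{-b}\theta_j\|_{L^{4/3}_\tau}\les\Theta_j$. Apply Young's inequality $L^{4/3}*L^{4/3}\subset L^2$ in $\tau$, and then the Cauchy--Schwarz inequality to the factors $K\Theta_2$ and $\Theta_0\Theta_1$. This bounds \eqref{eq:form} by a constant times
$$
\iint K\,\Theta_0(\xi_2-\xi_1)\Theta_1(\xi_1)\Theta_2(\xi_2)\,d\xi_1d\xi_2\le\sup_{\xi_2}\|K\|_{L^2_{\xi_1}}\prod_j\|\theta_j\|_{L^2}.
$$
The indices $1$ and $2$ play symmetric roles, so we may restrict $K$ to the region $|\xi_1|\le|\xi_2|$. It remains to bound the supremum.

Case a) $\la\xi_1\ra\le\la\xi_2\ra\le10\la\xi_1\ra$. Here $K\les\la\xi_2\ra^{-\alpha}\la\Omega\ra^{-b}$. For $\frac14<b<\frac12$ we have
$$
\int\la a^2-x^2\ra^{-2b}dx\les\la a\ra^{1-4b}.
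$$
This is clear for $|a|\le1$. Otherwise replace the bracket by an absolute value and rescale. Hence $\|K\|_{L^2_{\xi_1}}\les\la\xi_2\ra^{\frac12-2b-\alpha}\le1$ for $b$ close to $\frac12$.

Case b) $\la\xi_2\ra>10\la\xi_1\ra$. Here $\la\xi_0\ra\approx\la\xi_2\ra$ and $\la\Omega\ra\approx\la\xi_2\ra^2$. For $b$ close to $\frac12$ we have $\alpha_0+\alpha_2+2b\ge0$, and so
\begin{equation}\label{eq:caseb}
K\approx\la\xi_2\ra^{-\alpha_0-\alpha_2-2b}\la\xi_1\ra^{-\alpha_1}\le\la\xi_1\ra^{-\alpha-2b}.
\end{equation}
The right side is in $L^2_{\xi_1}$ once $\alpha+2b>\frac12$.
\end{proof}

We now combine the two propositions. Set
$$
s^*=\min\big(s_0+\tfrac12,\,s_0+s_1+\tfrac12,\,s_1+1,\,\tfrac52\big),\qquad r^*=\min\big(s_0,\,2s_0-\tfrac12,\,\tfrac32\big).
$$

\begin{proposition}\label{prop:smooth}
Let $s_0>0$, $s_1>-\frac12$, $s<s^*$, and $r<r^*$. There are $b<\frac12<c$ and $\epsilon>0$ such that, for $0<T\le1$,
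\begin{align*}
\|\cA(\eta_Tnu)\|_{\cX^{s,\frac12}}&\les T^\epsilon\|n\|_{\cY^{s_1,b}}\|u\|_{\cX^{s_0,b}},\\
\|\cB(\eta_Tu\overline v)\|_{\cY^{r,c}}&\les T^\epsilon\|u\|_{\cX^{s_0,b}}\|v\|_{\cX^{s_0,b}}.
\end{align*}
\end{proposition}

These bounds persist if $b$ is increased or $c$ is decreased.

\begin{proof}
By increasing $s$ and $r$ we may assume that they are as in Proposition~\ref{prop:duhamel}. Apply Proposition~\ref{prop:tri} with $(\alpha_0,\alpha_1,\alpha_2)$ equal to $(s_1,s_0,-s)$ and to $(-r-1,s_0,s_0)$. By duality,
$$
\|nu\|_{X^{s,-b}}\les\|n\|_{Y^{s_1,b}}\|u\|_{X^{s_0,b}},\qquad\|u\overline v\|_{Y_\pm^{r+1,-b}}\les\|u\|_{X^{s_0,b}}\|v\|_{X^{s_0,b}}.
$$
Take $\frac12<c<1-b$. By \eqref{eq:Rbound} and Lemma~\ref{lem:sob}~iii), the first terms in \eqref{eq:A} and \eqref{eq:B} obey the required bounds with the factor $T^{1-b-c}$.

For the last terms we fix $x$ and multiply functions of $t$. If $s>\frac12$, then $\gamma=\kappa(s)-1$ lies in $(-\frac12,\frac12)$. From $s\le s^*$ and $s_1>-\frac12$ we get
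$$
\gamma\le\tfrac{s_1}2-\tfrac14<s_1,\qquad\gamma<\kappa(s_0),\qquad\gamma\le\kappa(s_0)+\tfrac{s_1}2-\tfrac34<\kappa(s_0)+s_1-\tfrac12.
$$
In particular $\kappa(s_0)+s_1>0$. For small $\epsilon$, Lemma~\ref{lem:sob}~iii) and ii) give
\begin{equation}\label{eq:slice}
\|\eta_Tnu\|_{C^0_xH_t^{\gamma+\epsilon}}\les T^\epsilon\|nu\|_{C^0_xH_t^{\gamma+2\epsilon}}\les T^\epsilon\|n\|_{C^0_xH_t^{s_1}}\|u\|_{C^0_xH_t^{\kappa(s_0)}}.
\end{equation}
If $r<0$, then, since $\kappa(s_0)>\frac14$, the same lemma gives
$$
\|\eta_Tu\overline v\|_{C^0_xH_t^{r+\epsilon}}\les T^\epsilon\|u\overline v\|_{C^0_xL^2_t}\les T^\epsilon\|u\|_{C^0_xH_t^{\kappa(s_0)}}\|v\|_{C^0_xH_t^{\kappa(s_0)}}.\qedhere
$$
\end{proof}

\section{Estimates for the nonlinear terms in the critical case}\label{sec:critical}

On the critical line we still have $s_1<r^*$, but $s_0=s^*$. Only the estimate for $\cA$ needs an endpoint version.

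\begin{proposition}\label{prop:critical}
If $s_0=s_1+1\in(\frac12,\frac52)$, then for some $\epsilon>0$ and all $0<T\le1$,
$$
\|\cA(\eta_Tnu)\|_{\cX^{s_0,\frac12}}\les T^\epsilon\|n\|_{\cY^{s_1,\frac12}}\|u\|_{\cX^{s_0,\frac12}}.
$$
\end{proposition}

\begin{proof}
We use \eqref{eq:A} with $s=s_0$. Its last term is covered by \eqref{eq:slice}, which required only $s\le s^*$ and $\frac12<s<\frac52$. For the first term, take $\phi\in C_c^\infty$ equal to $1$ on the support of $\eta$, and write
$$
e^{-t}\eta_Tnu=\tilde n\tilde u,\qquad\tilde n=\phi_Tn,\qquad\tilde u=e^{-t}\eta_Tu.
$$
Split $R(\eta_Tnu)=w_1+w_2$, where $\wh w_1$ is supported in $E=\{|\tau|\le\xi^2/2\}$ and $\wh w_2$ in its complement.

On $E$ we have $\la\tau+\xi^2\ra\approx\la\xi\ra^2\approx\Lambda^2$. Hence, by Lemma~\ref{lem:sob}~ii) in the variable $x$,
$$
\|w_1\|_{\cH^{s_0+1}}\les\|\tilde n\tilde u\|_{L^2_tH^{s_1}_x}\les T^{\frac12}\|n\|_{C^0_tH_x^{s_1}}\|u\|_{C^0_tH_x^{s_0}}.
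$$

For $w_2$, run the proof of Proposition~\ref{prop:tri} for $\tilde n,\tilde u,v$, with exponents $(s_1,s_0,-s_0)$ and with $\wh v=0$ on $E$. The only hypothesis that fails is $\alpha_0+\alpha_2>-1$, and it was used only in the region $\la\xi_2\ra>10\la\xi_1\ra$. In that region
$$
\tfrac12\xi_2^2<|\tau_2|\le\sigma_0+\sigma_1+|\xi_0|+\xi_1^2\le\sigma_0+\sigma_1+\tfrac14\xi_2^2.
$$
Thus \eqref{eq:caseb} can be replaced by
$$
K\approx\la\xi_2\ra^{1-2b}\la\xi_1\ra^{-s_0}\les\big(\sigma_0^{\frac12-b}+\sigma_1^{\frac12-b}\big)\la\xi_1\ra^{-s_0}.
$$
In \eqref{eq:form}, absorb the power of $\sigma_0$ into $\theta_0$ and that of $\sigma_1$ into $\theta_1$. The remaining kernel $\la\xi_1\ra^{-s_0}$ is in $L^2_{\xi_1}$. By duality, for some $b<\frac12$,
$$
\|w_2\|_{X^{s_0,1-b}}\les\|\tilde n\|_{Y^{s_1,\frac12}}\|\tilde u\|_{X^{s_0,b}}+\|\tilde n\|_{Y^{s_1,b}}\|\tilde u\|_{X^{s_0,\frac12}}.
$$
Let $0<3\epsilon\le\frac12-b$. By Lemma~\ref{lem:sob}~iii), multiplication by $\phi_T$ has norm $\les T^{2\epsilon}$ from $H^{\frac12}\subset H^{\frac12-\epsilon}$ to $H^b$. By ii), its norm on $H^{\frac12}$ is $\les\|\phi_T\|_{H^{\frac12+\epsilon}}\les T^{-\epsilon}$. The same holds for $\eta_T$, so each of the two products gains $T^\epsilon$.
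\end{proof}

\section{Local theory: The proof of Theorem~\ref{thm:local}}\label{sec:local}

Admissibility gives $s_1<r^*$, and also $s_0<s^*$ unless the pair is critical. Let
$$
\cZ=\cX^{s_0,b}\times\cY^{s_1,b},\qquad\cZ^*=\cX^{s_0,\frac12}\times\cY^{s_1,c}\subset\cZ.
$$
Here $b<\frac12<c$ are close to $\frac12$, except that $b=\frac12$ in the critical case. For $U=(u,n)$ and $U'=(u',n')$ define the real bilinear map
$$
\cN_T(U,U')=\big(\cA(\eta_Tnu'),\,\cB(\eta_Tu\overline{u'})\big).
$$
Then \eqref{eq:duhamel} reads $U=U_0+\cN_T(U,U)$, where $U_0$ is linear in the data. Let $D$ be the sum of the norms of the data. Lemma~\ref{lem:linear}, Lemma~\ref{lem:sob}~i), and the compatibility conditions give $\|U_0\|_{\cZ^*}\le CD$. Propositions~\ref{prop:smooth} and \ref{prop:critical} give
\begin{equation}\label{eq:N}
\|\cN_T(U,U')\|_{\cZ^*}\le CT^\epsilon\|U\|_{\cZ}\|U'\|_{\cZ}.
\end{equation}

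Let $M\ge2CD$ and $4CT^\epsilon M\le1$. The map $U\mapsto U_0+\cN_T(U,U)$ sends the closed ball of radius $M$ in $\cZ$ into the ball of the same radius in $\cZ^*$, with Lipschitz constant at most $\frac12$. It therefore has a unique fixed point in the first ball, and this fixed point lies in the second. For two sets of data of size at most $D$, the same Lipschitz bound yields
$$
\|U-U'\|_{\cZ^*}\le2\|U_0-U_0'\|_{\cZ^*}.
$$
This proves local wellposedness in both cases.

Since $U\in\cZ^*$, the right sides in Proposition~\ref{prop:smooth} are finite for every $b<\frac12$. On $[0,T]$ we therefore have
\begin{align*}
u-W_0^t(g,h)&=\cA(\eta_Tnu)\in C^0_tH^s_x&&\text{for all }s<s^*,\\
n-V_0^t(n_0,n_1,f)&=\cB(\eta_T|u|^2)\in C^0_tH^r_x&&\text{for all }r<r^*.
\end{align*}
The numbers $s^*-s_0$ and $r^*-s_1$ are exactly the bounds on $a_0$ and $a_1$ in the theorem. On the critical line, $r^*-s_1=\min(1,\frac32-s_1)$. This completes the proof of Theorem~\ref{thm:local}. \qed

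\subsection{Uniqueness of rough solutions}
We now prove Theorem~\ref{thm:unique}. Let $Q=\R^+\times(0,\delta)$ with $0<\delta\le\min(T,1)$. By their equations, the wave components below are $C^2$ in time with values in $\mathcal D'(\R^+)$, so their initial velocities are defined.

We first check uniqueness for the linear problems. Suppose that $v\in C^0_tH^\beta_x\cap C^0_xH^\beta_t$, with $|\beta|<\frac12$, solves one of the free equations on $Q$ with zero initial and boundary data. By the equation, its mollifications in time are $C^2$ up to $x=0$, where they vanish. Their odd extensions therefore solve the equation across $x=0$. By Lemma~\ref{lem:sob}~i) we can pass to the limit, so the odd extension $v_o$ of $v$ is a free solution in $C^0([0,\delta];H^\beta(\R))$ whose initial data are supported at the origin. An element of $H^\beta$ with finite support is zero. Hence $v_o(0)=0$, which settles the Schr\"odinger case. In the wave case $\partial_tv_o(0)$ is odd, so it is the derivative of a distribution supported at the origin. By d'Alembert's formula $v_o(t)$ is supported in $\{\pm t\}$, and it vanishes as well.

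Now let $U,U'\in\cZ$ be two solutions with the same data, and let $\Phi\in\cZ$ be any pair that agrees with $U-U'$ on $Q$. Then
$$
\Phi'=\cN_\delta(U,\Phi)+\cN_\delta(\Phi,U')
$$
solves the same inhomogeneous linear equations on $Q$ as $U-U'$, with zero initial and boundary data. So $\Phi'$ also agrees with $U-U'$ on $Q$. By \eqref{eq:N}, $\|\Phi'\|_{\cZ}\le\frac12\|\Phi\|_{\cZ}$ if $\delta$ is small in terms of $\|U\|_{\cZ}+\|U'\|_{\cZ}$. Iterating the map $\Phi\mapsto\Phi'$ shows that $U=U'$ on $Q$.

The two solutions then have the same data at time $\delta$. The norm of $\cZ$ is invariant under time translations, so finitely many repetitions of the argument cover $[0,T]$. \qed

\end{document}
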